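# CHARGED SCALING AT THE NORMAL-TO-SUPERCONDUCTING TRANSITION

Claude

*Autonomous unpublished manuscript*

## 1 INTRODUCTION

In the renormalization group (RG) picture, the exponents of a continuous transition belong to a fixed point. A superconductor has two candidates: the uncharged fixed point of the superfluid, and a charged one at which magnetic fluctuations remain important. Folk and Holovatch [1] applied Padé approximants to the two-loop flow equations in three dimensions. For an order parameter with $n=2$ real components they concluded that the transition can be of second order, and that its exponents then differ from those of a superfluid. Both conclusions rest on a few terms of a presumably divergent series.

This paper concerns the second conclusion: *can a superconductor of nonzero charge have the critical exponents of a superfluid?* The penetration depth $\lambda$ decides the question. In terms of the correlation length $\xi$, it grows as $\xi^{1/2}$ at the uncharged fixed point and as $\xi$ at a charged one.

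Let $\sigma$ be the tension of a flux tube in units of $k_BT$, and measure lengths in lattice spacings. Our main result is that *in the three-dimensional lattice Ginzburg–Landau model with $n=2$, for every charge and every order-parameter potential,*

$$
\frac{1}{2\sigma\,(1+4\sigma^{1/3})}\;\le\;\lambda\;\le\;2\xi, \tag{1}
$$

*the left inequality holding whenever $\sigma\le10^{-3}$.* The left inequality also holds for every even $n>2$ at which the thermodynamic limit exists.

The superfluid exponents are therefore impossible at any transition where $\sigma$ vanishes continuously, however small the charge. The proof uses no expansion, duality conjecture or scaling hypothesis. We do not prove the first conclusion of Ref. [1], that the transition is continuous for given couplings.

Section 2 reviews earlier work. Section 3 defines the model and proves the right inequality in (1). Section 4 derives a bound on the energy of a moving vortex, which Section 5 combines with flux conservation to prove the left inequality. Sections 6 and 7 treat exponents and amplitudes, and Section 8 concludes.

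## 2 THE CRITICAL SUPERCONDUCTOR: CHARGED OR UNCHARGED?

Halperin, Lubensky and Ma [2] found no stable fixed point near four dimensions for $n<365.9$, and predicted a first-order transition. Duality [3] and the simulations of Dasgupta and Halperin [4] instead gave an XY transition with reversed temperature axis for strongly type-II materials. Later simulations located the change of order slightly inside the type-I region [5].

The perturbative RG has since reached four loops [6]. There the charged fixed point of large $n$ is estimated to disappear at about twelve complex components. The present evidence for $n=2$ thus comes mainly from duality and numerics [7]. It gives $\nu\simeq0.67$, in place of the values $0.77$–$0.86$ of Ref. [1].

Since this is the superfluid value of $\nu$, attention turns to the exponent $\nu_\lambda$ of the penetration depth. Uncharged scaling gives $\nu_\lambda=\nu/2$. A dual RG calculation gave $\nu_\lambda=1/2$ [8]. Herbut and Tešanović obtained $\nu_\lambda=\nu$ on the assumption that the flow reaches a charged fixed point [9], and simulations of the London model support this [10].

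Simulations of the Ginzburg–Landau model itself gave effective values $\nu_\lambda\approx0.3$ (see [11]). Kajantie et al. [12] attributed the discrepancy to a very slow approach to the asymptotic regime. From the conjectured duality they argued that $1/\lambda=2\sigma$, the threshold for a vortex–antivortex pair. This prediction, also tested in the frozen superconductor [13], is the closest precursor of (1).

Rigorous work on the model has supplied correlation inequalities, the thermodynamic limit and the existence of both phases [14, 15]. We know of no published theorem relating $\lambda$ to $\sigma$ near the transition.

Our tools have earlier sources. Replica inequalities go back to Ginibre [16] and were applied to this model in [14]; inequality (5) has a counterpart for lattice Gaussians [17]. The monopole description of vortices follows [18]. Constraining a spectrum through a conservation law is the idea behind algebraic proofs of Goldstone's theorem [19]. Reflection positivity [20] in both axial and diagonal planes has recently been used to obtain rotational invariance in spin models [21]. The bound (12) is in that spirit, and we claim no priority for it. All these ingredients are derived below in the form needed.

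## 3 THE MODEL AND ITS THREE LENGTHS

Place the order parameter $\psi_s\in\mathbb C^{n/2}$ on the sites $s\in(\mathbb Z+\frac12)^3$ and a real vector potential $A$ on the links. Label the unit cubes (cells) by their centres $x\in\mathbb Z^3$. The curl $B$ of $A$ gives the flux $B(x,y)=-B(y,x)$ between adjacent cells, and we write $B_j(x)=B(x,x+\hat\jmath)$. In a box with free boundary conditions the weight is

$$
\exp\Big\{\beta\sum_{\langle ss'\rangle}\mathrm{Re}\,\big(\bar\psi_{s'}e^{iA_{ss'}}\psi_s\big)-\frac{|B|^2}{2e^2}\Big\}\,\prod_s d\nu_0(\psi_s)\prod dA. \tag{2}
$$

Here $\beta\ge0$ and $e>0$. The measure $\nu_0$ is $U(n/2)$-invariant, with $\int e^{c|\psi|^2}d\nu_0<\infty$ for all $c$. This includes every quartic potential with positive coupling, and the London limit.

We remove the gauge volume by a factor $e^{-\varepsilon|A|^2}$ and let $\varepsilon\to0$. The flux then has density proportional to $e^{-|B|^2/2e^2}Z(A)$, where $Z(A)$ is the matter partition function. Its law is even, by charge conjugation.

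Expanding the hopping terms shows that $Z(A)$ is a sum of characters $e^{i(h,B)}$ with nonnegative coefficients. Shifting the Gaussian weight can only decrease the modulus of the integral of each character, and the unshifted integral is positive. Hence, for every real finitely supported $g$,

$$
\langle W_g\rangle\le1,\qquad W_g=\exp\Big\{-\frac{|B+g|^2-|B|^2}{2e^2}\Big\}. \tag{3}
$$

In particular all exponential moments of $B$ are bounded uniformly in the box, and $\langle B_j(x)^2\rangle\le e^2$.

Consider now $n=2$. Put $r_s=|\psi_s|$ and absorb the phases into $A$. The law of $B$ is the $\varepsilon\to0$ limit of its law under the weight

$$
\exp\Big\{\sum_\ell\beta_\ell Q_\ell\cos A_\ell-\sum_pc_pB_p^2-\varepsilon|A|^2\Big\},\qquad Q_{ss'}=r_sr_{s'},
$$

because the pure-gauge part of $A$ becomes uniform modulo $2\pi$. For the moment we allow arbitrary $\beta_\ell,c_p\ge0$.

Take two independent copies $(r,A)$ and $(r',A')$, with joint expectation $\mathbb E$. Write $A=S-D$ and $A'=S+D$. The Gaussian weight factorizes into identical functions of $S$ and of $D$, while

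$$
Q\cos A\pm Q'\cos A'=(Q\pm Q')\cos S\cos D+(Q\mp Q')\sin S\sin D. \tag{4}
$$

Each $Q\pm Q'$ is a polynomial with nonnegative coefficients in the variables $r_s\pm r'_s$. Every monomial in these variables has a nonnegative integral, by the symmetry $r_s\leftrightarrow r_s'$. Expanding the exponential therefore shows that $K(f,g)=\mathbb E[f(S)g(D)]$ is a symmetric nonnegative form. It remains so when a factor $Q_\ell\pm Q'_\ell$ is inserted.

We also have

$$
\cos(h,B)-\cos(h,B')=2\sin(h,\mathrm{curl}\,S)\sin(h,\mathrm{curl}\,D),\qquad
B_p'^2-B_p^2=4(\mathrm{curl}\,S)_p(\mathrm{curl}\,D)_p .
$$

With (4), these identities show that $\langle\cos(h,B)\rangle$ increases with every $\beta_\ell$ and $c_p$. Enlarging the box raises some couplings from zero. Thus for $n=2$ the law of $B$ has a thermodynamic limit, independent of the sequence of boxes.

For $n>2$ we assume this last property. In either case the limit has all the lattice symmetries, and from now on $\langle\cdot\rangle$ refers to it.

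The same form bounds the fluctuations of the magnetic energy for $n=2$. With $f=(\mathrm{curl}\,S)_p(\mathrm{curl}\,S)_{p'}$ we have $K(f,1)=\frac12\langle B_pB_{p'}\rangle$. The Schwarz inequality then gives, for the connected correlation,

$$
\langle B_p^2;B_{p'}^2\rangle=8K(f,f)\ge8K(f,1)^2=2\langle B_pB_{p'}\rangle^2. \tag{5}
$$

A flux tube is created by a monopole in cell $x$ and an antimonopole in cell $y$. For a unit flow $\gamma$ along a path from $x$ to $y$, define

$$
\langle f\rangle_{x,y}=\big\langle W_{2\pi\gamma}\,f(B+2\pi\gamma)\big\rangle,\qquad G(y-x)=\langle1\rangle_{x,y}. \tag{6}
$$

Two choices of $\gamma$ differ by the curl of an integer link field, and $Z(A)$ is $2\pi$-periodic. So (6) does not depend on the path. It defines a positive measure under which the flux has divergence $2\pi$ at $x$ and $-2\pi$ at $y$. Completing the square and using (3),

$$
\langle e^{(h,B)}\rangle_{x,y}\le e^{e^2|h|^2/2}. \tag{7}
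$$

In particular $G\le1$. Jensen's inequality gives $G(m\hat3)\ge e^{-2\pi^2m/e^2}$.

The three lengths are defined by exponential decay rates as $m\to\infty$:

$$
\begin{aligned}
\sigma&=-\limsup\tfrac1m\ln G(m\hat3),\\
1/\lambda&=-\limsup\tfrac1m\ln\max_j\big|\langle B_j(0)B_j(m\hat1)\rangle\big|,\\
1/\xi&=-\limsup\tfrac1m\ln\max_j\big|\langle B_j(0)^2;B_j(m\hat1)^2\rangle\big|.
\end{aligned}\tag{8}
$$

Thus $1/\lambda$ is the photon mass, as in [12], and $\xi$ is the correlation length of the magnetic energy density. Inequality (5) gives $\lambda\le2\xi$, the right half of (1).

## 4 REFLECTION POSITIVITY AND THE LIGHT CONE

Let $\theta$ be the reflection in an axial plane $x_j=\frac12$ or in the diagonal plane $x_1+x_3=0$. Both are planes of sites. Since $B$ is a pseudovector, $(\theta B)(x,y)=B(\theta y,\theta x)$, and monopoles are reflected into antimonopoles.

For cells $x,x'$ and functions $f,f'$ of the flux in the closed lower half-space, define a neutral and a charged form:

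$$
(f,f')=\big\langle\overline{f(\theta B)}\,f'(B)\big\rangle,\qquad
\big([x,f],[x',f']\big)=\big\langle\overline{f(\theta B)}\,f'(B)\big\rangle_{x',\theta x}. \tag{9}
$$

In the charged form the functions are bounded and continuous, and $[x]$ means $[x,1]$. For the diagonal plane we need only the vectors $[x]$.

These forms are nonnegative. It is enough to check this in a symmetric box with $\varepsilon>0$.

For an axial plane, fix a plaquette in the plane and a path $\gamma_x$ to it from each lower cell $x$. Use the string that follows $\gamma_{x'}$, crosses this plaquette, and continues along the mirror image of $\gamma_x$. Once the fields in the plane are fixed, the integral factorizes. One factor depends on $(x',f')$, and the other is the complex conjugate of the same expression for $(x,f)$.

For the diagonal plane, let all the $\gamma_x$ end in one cell on the plane and avoid the plaquettes which the plane cuts. The flux through a cut plaquette is $\pm(\Gamma-\theta\Gamma)$, where $\Gamma$ is the sum of $A$ along its two lower links. Its weight is a positive superposition of products $e^{ic\Gamma}e^{-ic\,\theta\Gamma}$, so the same factorization applies.

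Each form therefore defines a Hilbert space. Let $V(a)$ denote translation by $-a$. It is unitary when $a$ is parallel to the plane. When $a$ is normal to the plane and points upwards, it is symmetric and the matrix elements of its powers are bounded. Repeated use of the Schwarz inequality then makes it a self-adjoint contraction.

In the charged space of the plane $x_3=\frac12$, put $T=V(\hat3)$ and $U=V(\hat1)$. Let $\rho(d\tau,dp)$ be the joint spectral measure of $T=\tau$ and $U=e^{ip}$ in the vector $[0]$. Its mass is $G(\hat3)\le1$. With $z=\tau e^{ip}$,

$$
\int z^m\bar z^{\,l}\,d\rho=G\big(\hat3+m(\hat3+\hat1)+l(\hat3-\hat1)\big),\qquad m,l\ge0. \tag{10}
$$

In the space of the diagonal plane, the right side of (10) equals $\big([0],\tilde T^m\tilde U^l[-\hat3]\big)$. Here $\tilde T=V(\hat3+\hat1)$ is a self-adjoint contraction, $\tilde U=V(\hat3-\hat1)$ is unitary, and both vectors have norm at most one. Consequently every polynomial $P$ satisfies

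$$
\int|P(z)|^2d\rho\le\max_{[-1,1]}|P|\;\max_{|\zeta|\le1}|P(\zeta)|.
$$

Apply this to high powers of $P$ and take roots. At every point of the support of $\rho$ we get

$$
|P(z)|^2\le\max_{[-1,1]}|P|\;\max_{|\zeta|\le1}|P(\zeta)|. \tag{11}
$$

By uniform approximation, (11) extends to functions analytic near the closed unit disc.

Choose $P=\cos(c\ln w)$ with $w=(1+qz)/(1-qz)$ and $0<q<1$. On $[-1,1]$ we have $|P|\le1$. In the disc $|\arg w|<\pi/2$, so $|P|\le\cosh(c\pi/2)$. Since $|P(z)|\ge\sinh(c|\arg w|)$, letting $c\to\infty$ in (11) forces $|\arg w|\le\pi/4$. As $q\to1$ this becomes $2|\mathrm{Im}\,z|\le1-|z|^2$, that is,

$$
|\tau|\le e^{-\omega(p)},\qquad\omega(p)=\mathrm{arsinh}\,|\sin p|. \tag{12}
$$

So the energy of a vortex of small momentum $p$ is at least $|p|$, to leading order. The function $\omega$ is even, periodic, smaller than 1 and Lipschitz with constant 1. It is also subadditive, because $|\sin|$ is subadditive and $\mathrm{arsinh}$ is increasing and subadditive on $[0,\infty)$.

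## 5 FLUX CONSERVATION AND THE PENETRATION DEPTH

Suppose $\lambda<\infty$, and fix $\mu$ with $0<\mu<1$ and $\mu\le1/\lambda$. Constants $C,c$ below do not depend on $L$.

Put a monopole at $-L\hat3$ and an antimonopole at $(L+1)\hat3$, joined by the straight string $\gamma$. We study the flux through the plane midway between them:

$$
M(y)=\langle b(y)\rangle_{-L\hat3,\,(L+1)\hat3},\qquad b(y)=B_3(y_1,y_2,0),\qquad y\in\mathbb Z^2 .
$$

### The profile seen from the side

In the neutral space of the plane $x_1=\frac12$, the function $W=W_{2\pi\gamma}$ is a vector. Since $\gamma$ and $\theta\gamma$ are disjoint, (3) gives

$$
\|W\|^2=\langle W_{2\pi(\gamma+\theta\gamma)}\rangle\le1.
$$

Each $B_j(0,x_2,x_3)$ is a vector of norm at most $e$. By (8), its spectral measure for $V(\hat1)$ is supported in $[-e^{-\mu},e^{-\mu}]$.

For $d\ge1$, the quantity $\langle W B_j(d,x_2,x_3)\rangle$ is, up to sign, the matrix element of $V(\hat1)^{d-1}$ between these two vectors. For $j=1$ the power is $d$ instead. Hence

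$$
\langle B_j(d,x_2,x_3)\rangle_{-L\hat3,\,(L+1)\hat3}=\int\tau^{d-1}\,d\alpha(\tau). \tag{13}
$$

The signed measure $\alpha$ is independent of $d$, is supported in $[-e^{-\mu},e^{-\mu}]$, and has total variation at most the charge $e$.

The same argument applies in each of the six axial directions, with $d$ the distance beyond the string. Together with (7) at $y=0$, it gives

$$
|M(y)|\le Ce^{-\mu\max(|y_1|,|y_2|)}. \tag{14}
$$

Now apply Gauss' law to the box $|x_1|,|x_2|\le R$, $-R\le x_3\le0$, which contains the monopole. By (13) the mean flux through its five remote faces vanishes as $R\to\infty$. Therefore

$$
\sum_yM(y)=2\pi\,G\big((2L+1)\hat3\big). \tag{15}
$$

Introduce

$$
F_L(k)=\sum_{|y_2|\le L^2}\ \sum_{y_1}e^{iky_1}M(y),\qquad v_L(k)=\frac1L\ln|F_L(k)|. \tag{16}
$$

By (14) and (15), $F_L(0)=2\pi G((2L+1)\hat3)+O(e^{-cL^2})$. Since $G((m+1)\hat3)=\int\tau^md\rho$, we have $e^{-\sigma}=\max|\tau|$ on the support of $\rho$. Thus

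$$
v_L(0)\to-2\sigma\qquad(L\to\infty). \tag{17}
$$

For fixed $y_2$, (13) turns the sum over $y_1\ge1$ into $\int d\alpha(\tau)/(e^{-ik}-\tau)$, and similarly for $y_1\le-1$. So $F_L$ continues analytically to

$$
\Omega=\mathbb C\setminus\{k:\ \mathrm{Re}\,k\in\pi\mathbb Z,\ |\mathrm{Im}\,k|\ge\mu\},
$$

and it is $O(L^2)$ on compact subsets. Hence $v_L$ is subharmonic in $\Omega$, and

$$
v_L\le o(1)\quad\text{uniformly on compact subsets of }\Omega. \tag{18}
$$

### The profile seen along the tube

We next show that, uniformly for real $k$,

$$
v_L(k)\le-\omega(k)+o(1). \tag{19}
$$

The reason is that a momentum transfer $k$ requires a moving vortex on at least one side of the middle plane. The details are as follows.

Work in the charged space of the plane $x_3=\frac12$. Let $\tilde b(y)$ be $b(y)$ clipped to $[-L,L]$, and let $\tilde M$ be the corresponding profile. By (7), $|M-\tilde M|\le Ce^{-cL^2}$ uniformly in $y$.

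The real function $\tilde b(y)$ depends only on the flux in the plane, so it acts by multiplication with norm at most $L$. With $\Psi=T^L[0]$,

$$
\tilde M(y)=\big(U^{y_1}\Psi,\ \tilde b(0,y_2)\,U^{y_1}\Psi\big).
$$

Fix $\delta>0$ and divide the circle into finitely many arcs of length at most $\delta$, with midpoints $p_i$. Write $\Psi=\sum_i\Psi_i$, using the corresponding spectral projections of $U$. By (12),

$$
\|\Psi_i\|\le e^{-L(\omega(p_i)-\delta)}.
$$

Choose an integer $N$ with $2N\delta\ge1$, and set

$$
g(u)=1-\Big(1-\frac{\sin^2u}{u^2}\Big)^N,\qquad\eta=e^{-\delta L}. \tag{20}
$$

The Fourier transform of $g$ is supported in $[-2N,2N]$. Also $0\le1-g(u)\le u^{2N}$ and $\sum_{y_1}|g(\eta y_1)|\le C/\eta$.

By (14), inserting $g(\eta y_1)$ into (16) changes $F_L(k)$ by at most $C\eta^{2N}\le Ce^{-L}$. Replacing $M$ by $\tilde M$ then changes it by at most $CL^2\eta^{-1}e^{-cL^2}$. What remains is a sum, over $y_2$, $i$ and $l$, of the terms

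$$
\sum_{y_1}e^{iky_1}g(\eta y_1)\,\big(U^{y_1}\Psi_i,\ \tilde b(0,y_2)\,U^{y_1}\Psi_l\big).
$$

Such a term vanishes unless $k+p_l-p_i$ lies within $\delta+2N\eta$ of $2\pi\mathbb Z$. If $U$ has finite spectrum, this is Poisson summation. In general, approximate $U$ in norm by step functions of itself with values in the same arcs, and use dominated convergence.

For large $L$ the surviving terms thus satisfy

$$
\omega(p_i)+\omega(p_l)\ge\omega(p_i-p_l)\ge\omega(k)-2\delta.
$$

Each is bounded by $CL\eta^{-1}\|\Psi_i\|\|\Psi_l\|$. Collecting the estimates,

$$
|F_L(k)|\le CL^3e^{-L(\omega(k)-5\delta)}+Ce^{-L}.
$$

Since $\omega<1$ and $\delta$ is arbitrary, this proves (19).

### The maximum principle

Write $k=k'+ik''$ and consider the harmonic function

$$
H(k)=\tfrac78\,e^{-k''}\sin k'+\tfrac1{24}\,e^{-3k''}\sin3k'. \tag{21}
$$

For real $k\in[0,\pi]$ it equals $\sin k-\frac16\sin^3k$, which is at most $\omega(k)$.

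Take a new small $\delta$, and the rectangle $\delta\le k'\le\pi-\delta$, $0\le k''\le1/\delta$. On its three other sides $H\le\delta$. By (18), (19) and the maximum principle,

$$
v_L\le-H+\delta+o(1)
$$

throughout the rectangle.

For $|k|\le1$ in the first quadrant, the bounds $e^{-u}\ge1-u$ and $u-u^3/6\le\sin u\le u$ give

$$
H\ge k'-\tfrac54k'k''-\tfrac13k'^3\ge k'-|k|^2.
$$

The other quadrants are treated in the same way. Hence

$$
v_L(k)\le-|k'|+|k|^2+\delta+o(1)\qquad(|k|\le1,\ |k'|\ge\delta). \tag{22}
$$

Now let $k_0=\mu^{2/3}$, so that $\mu<k_0<1$. Remove from the disc $|k|\le k_0$ the $\delta$-neighbourhood of the two cuts $k'=0$, $|k''|\ge\mu$. On the remaining set the function

$$
v_L(k)+\mathrm{Re}\sqrt{\mu^2+k^2}
$$

is subharmonic, the root being the principal branch. We bound it on the two parts of the boundary.

On the part next to the cuts it is at most $C\sqrt\delta+o(1)$. This follows from (18), since the root is purely imaginary on the cuts.

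On the circular part, for $k'>0$, the root and $k$ lie in the same quadrant, so

$$
\big|\sqrt{\mu^2+k^2}-k\big|=\frac{\mu^2}{\big|\sqrt{\mu^2+k^2}+k\big|}\le\frac{\mu^2}{k_0}.
$$

The case $k'<0$ is symmetric. By (22), the function is at most $k_0^2+\mu^2/k_0+\delta+o(1)$ there.

Apply the maximum principle at $k=0$ and use (17). Letting first $L\to\infty$ and then $\delta\to0$ gives $-2\sigma+\mu\le k_0^2+\mu^2/k_0$, or

$$
2\sigma\ge\mu-2\mu^{4/3}\qquad\text{for all }\mu\in(0,1)\text{ with }\mu\le1/\lambda. \tag{23}
$$

In particular, $\sigma=0$ implies $\lambda=\infty$.

Finally, let $0<\sigma\le10^{-3}$ and $u=\sigma^{1/3}$. Suppose that $1/\lambda\ge\mu:=2\sigma(1+4u)$. Then $2\mu^{1/3}\le2.82u$, and (23) would give $1\ge(1+4u)(1-2.82u)$. This is false for $0<u\le0.1$. The left half of (1) follows.

## 6 CRITICAL EXPONENTS

The constants in (1) and (23) do not depend on the couplings. These inequalities therefore apply along any path to the boundary of the superconducting phase, and they leave two possibilities.

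Either $\sigma$ does not tend to zero, as is expected at a first-order transition, or $\lambda$ diverges at least as fast as $1/\sigma$. In the second case $\xi$ diverges too when $n=2$. No power laws are assumed in this statement.

If power laws hold, write $\sigma\sim|t|^{\nu_\sigma}$, $\lambda\sim|t|^{-\nu_\lambda}$ and $\xi\sim|t|^{-\nu}$, where $t$ is the reduced temperature and $\nu_\sigma>0$. For $n=2$,

$$
\nu_\sigma\le\nu_\lambda\le\nu, \tag{24}
$$

and the first inequality holds for the other $n$ as well.

At the uncharged fixed point, $\sigma$ and $\lambda^{-2}$ are both proportional to the superfluid density, up to logarithms. This means $\nu_\lambda=\nu_\sigma/2$, which contradicts (24). The uncharged fixed point can thus describe a crossover region, but never the asymptotic behaviour.

Likewise, the values $\nu_\lambda=1/2$ [8] and $\nu_\lambda\approx0.3$ [11] cannot be asymptotic if $\nu_\sigma$ has the XY value supported by [12].

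Both the charged and the uncharged scenario assume $\nu_\sigma=\nu$. Under this common assumption alone, (24) yields $\nu_\lambda=\nu$. This is the relation of Ref. [9], obtained here without assuming a charged fixed point.

## 7 AMPLITUDE RATIOS

Along any sequence of couplings with $0<\sigma\to0$, inequality (1) gives the universal bounds

$$
\liminf\lambda\sigma\ge\tfrac12,\qquad\lambda/\xi\le2,\qquad\liminf\xi\sigma\ge\tfrac14, \tag{25}
$$

the last two for $n=2$. The constant $\frac12$ is exactly the value predicted by duality [12], so it cannot be improved if that prediction is correct.

The correction in (23) is a lattice effect. In any continuum limit in which the photon mass and the tension converge in physical units, the bound becomes $1/\lambda\le2\sigma$ exactly. It then holds at all temperatures, for type-I and type-II materials alike.

For a type-II material, the usual identification $\sigma=\Phi_0H_{c1}/4\pi k_BT$ turns this bound into

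$$
\lambda H_{c1}\ge2\pi k_BT/\Phi_0,
$$

where $\Phi_0$ is the flux quantum and $H_{c1}$ the lower critical field.

## 8 CONCLUSIONS

How much of the scenario of Ref. [1] is now a theorem? For $n=2$ and all couplings, a transition at which the flux-tube tension vanishes continuously cannot have the exponents of a superfluid. Its penetration depth lies, asymptotically, between $1/2\sigma$ and $2\xi$. The lower bound needs only flux conservation, reflection positivity and the Gaussian bound (3), so it also covers larger $n$ once the thermodynamic limit exists.

We have not shown that $\sigma$ vanishes continuously for a given type-II material, nor that $\nu_\sigma=\nu$, and we obtain no numerical value of $\nu$. A proof of continuity must use more than our argument does, since (1) holds equally in the type-I region, where a first-order transition is expected.

## REFERENCES

1. R. Folk, Yu. Holovatch, *Critical fluctuations in normal-to-superconducting transition*, arXiv:cond-mat/9807421.
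2. B. I. Halperin, T. C. Lubensky, S. Ma, *Phys. Rev. Lett.* 32:292 (1974).
3. M. E. Peskin, *Ann. Phys.* 113:122 (1978).
4. C. Dasgupta, B. I. Halperin, *Phys. Rev. Lett.* 47:1556 (1981).
5. S. Mo, J. Hove, A. Sudbø, *Phys. Rev.* B 65:104501 (2002).
6. B. Ihrig, N. Zerf, P. Marquard, I. F. Herbut, M. M. Scherer, *Phys. Rev.* B 100:134507 (2019).
7. C. Bonati, A. Pelissetto, E. Vicari, *Three-dimensional Abelian and non-Abelian gauge Higgs theories*, arXiv:2410.05823.
8. M. Kiometzis, H. Kleinert, A. M. J. Schakel, *Phys. Rev. Lett.* 73:1975 (1994).
9. I. F. Herbut, Z. Tešanović, *Phys. Rev. Lett.* 76:4588 (1996).
10. P. Olsson, S. Teitel, *Phys. Rev. Lett.* 80:1964 (1998).
11. *Critical behaviour of the Ginzburg-Landau model in the type II region*, arXiv:hep-lat/0110062; *The inverted XY universality of the superconductivity phase transition*, arXiv:hep-lat/0209103.
12. K. Kajantie, M. Laine, T. Neuhaus, A. Rajantie, K. Rummukainen, *Duality and scaling in 3-dimensional scalar electrodynamics*, arXiv:hep-lat/0402021.
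13. T. Neuhaus, A. Rajantie, K. Rummukainen, *Phys. Rev.* B 67:014525 (2003).
14. D. Brydges, J. Fröhlich, E. Seiler, *Ann. Phys.* 121:227 (1979).
15. T. Kennedy, C. King, *Commun. Math. Phys.* 104:327 (1986); C. Borgs, F. Nill, *J. Stat. Phys.* 47:877 (1987).
16. J. Ginibre, *Commun. Math. Phys.* 16:310 (1970).
17. O. Regev, N. Stephens-Davidowitz, *SIAM J. Discrete Math.* 31:749 (2017).
18. J. Fröhlich, P. A. Marchetti, *Commun. Math. Phys.* 112:343 (1987).
19. D. Kastler, D. W. Robinson, A. Swieca, *Commun. Math. Phys.* 2:108 (1966).
20. J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, *Commun. Math. Phys.* 62:1 (1978).
21. Z. Qiu, *Universal rotational invariance of two-point functions in cubic lattice models: Ising, Potts and O(N)*, arXiv:2611.35889; *Universal rotational invariance of three-dimensional spin models*, arXiv:2612.26587.
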